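\documentclass[12pt, leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\numberwithin{equation}{section}

\title{The Characterization Problem for Selectible Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuum is selectible if a point can be chosen continuously from each of its subcontinua. Nadler asked for a characterization of the selectible dendroids. It is shown here that no Borel or coanalytic characterization exists, even for fans: there is a fan, made of countably many arcs, whose selectible subcontinua form a complete analytic set. By contrast, a fan that is locally connected at its top is shown to be selectible exactly when it is not of type~N. It follows that every contractible fan is selectible, which answers a question of Charatonik, Charatonik and Miklos.
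\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A continuum is a nonempty compact connected metric space. The subcontinua of a continuum $X$ form a compact space $C(X)$ under the Hausdorff metric $d_H$. This paper concerns the following property.

\begin{defn}
A \emph{selection} for $X$ is a continuous map $S:C(X)\to X$ with $S(A)\in A$ for all $A$. If one exists, then $X$ is \emph{selectible}.
\end{defn}

Selectibility evidently passes to subcontinua. Nadler and Ward \cite{NW} proved that every selectible continuum is a \emph{dendroid}, that is, an arcwise connected continuum in which any two subcontinua have connected intersection. Two points $x,y$ of a dendroid are joined by a unique, possibly degenerate, arc $[x,y]$, and this arc lies in every subcontinuum containing them. A \emph{fan} is a dendroid with exactly one ramification point, called its \emph{top}.

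Ward \cite{Wa} showed that smooth dendroids are selectible. But not every dendroid is selectible, and the simplest obstruction is the following.

\begin{defn}\label{def:N}
A nondegenerate arc $[p,q]$ in a dendroid is \emph{folded at $p$} if it is the $d_H$-limit of arcs $[x_n,y_n]$ with $x_n\to q$ and $y_n\to q$. The dendroid is \emph{of type~N} if some arc is folded at both of its endpoints.
\end{defn}

This notion is due to Oversteegen \cite{Ov78}, who proved that a dendroid of type~N is not contractible. Ma\'ckowiak \cite{Ma78} showed that selectible dendroids have the bend intersection property, which excludes type~N. He also showed that this property is not sufficient, and he later constructed a contractible dendroid that is not selectible \cite{Ma85}. For fans, contractibility has an internal characterization \cite{Ov79}, and Lee \cite{Le} proved that it implies the bend intersection property.

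These results leave two questions open. The first goes back to Nadler's book \cite{Na}. Its version for fans and the second question are from \cite{CCM}. See \cite{Ch} for a survey.

\begin{Q}\label{q:char}
Is there an internal characterization of the selectible dendroids, or at least of the selectible fans?
\end{Q}

\begin{Q}\label{q:contr}
Is there a contractible fan that is not selectible?
\end{Q}

The first question is informal, and descriptive set theory offers a standard way to make such questions precise. (See \cite{Ke} for the method and \cite{CDM} for its use in continuum theory.) The definition of selectibility asserts that a continuous map exists, and so it defines an analytic set. A criterion that removes this quantifier should define a Borel set. More generously, a criterion asserting that no obstruction of some Borel kind exists defines a coanalytic set. Not being of type~N is an example.

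Our first theorem excludes all such criteria. An analytic set is \emph{complete} if every analytic subset of Cantor space is a continuous preimage of it. Such a set is not coanalytic, and hence not Borel.

\begin{thm}\label{thm:main}
There is a fan $X$, which is a countable union of arcs, whose selectible subcontinua form a complete analytic subset of $C(X)$. The selectible dendroids form a complete analytic subset of $C([0,1]^n)$ for $3\le n\le\omega$, and no coanalytic subset of this space agrees with selectibility on all fans.
\end{thm}

The proof, which is completed at the end of \S\ref{sec:uncountable}, assigns a subfan $X_K\subseteq X$ to each compact subset $K$ of the Cantor set in such a way that
\begin{equation}\label{eq:main}
X_K\text{ is selectible}\iff K\text{ is uncountable}.
\end{equation}
The failures of selectibility are thereby arranged along the Cantor--Bendixson hierarchy, and any analytic list of obstructions accounts for only a bounded part of it.

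\begin{cor}\label{cor:rank}
Let $\mathcal N$ be an analytic family of nonselectible subcontinua of the Hilbert cube. There is $\xi<\omega_1$ such that, whenever $K$ is countable of Cantor--Bendixson rank greater than $\xi$, the nonselectible fan $X_K$ contains no copy of a member of $\mathcal N$.
\end{cor}

The fans $X_K$ are not locally connected at their top. Our second theorem shows that this is essential.

\begin{thm}\label{thm:lc}
A fan that is locally connected at its top is selectible if and only if it is not of type~N.
\end{thm}

Oversteegen proved that every contractible fan is locally connected at its top \cite{Ov80} and is not of type~N \cite{Ov78}. So Question~\ref{q:contr} has a negative answer.

\begin{cor}
Every contractible fan is selectible.
\end{cor}

Here is the idea behind (\ref{eq:main}). The fan $X_K$ contains arcs converging to a path that visits infinitely many legs in a dense order. A selection for $X_K$ lifts to the parameter interval of this path, and the lift yields a continuous function $\psi$ with $\psi(0)=0$ and $\psi(x)\ge x$. We add pairs of paths that visit a few tiny extra legs at different times. These force $\psi$ to be locally constant off a set built from copies of $K$, except for motion within a single leg. When $K$ is countable, there is no such function. When $K$ is uncountable, a Cantor staircase supplies one, and a selection can be built from it.

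The plan is as follows. In \S\ref{sec:tours} we prove two lemmas relating selections on a path to selections on its image. In \S\ref{sec:fans} we define the fans $X_K$. The two directions of (\ref{eq:main}) occupy \S\ref{sec:countable} and \S\ref{sec:uncountable}. Theorem~\ref{thm:lc} is proved in \S\ref{sec:lc}, which is independent of \S\S\ref{sec:tours}--\ref{sec:uncountable}. Some remaining questions are listed in \S\ref{sec:questions}.

\section{Basic Lemmas on Tours}\label{sec:tours}

Let $E$ be a countable set and let $(r_e)_{e\in E}$ be a summable family of positive numbers. Write $u_e$ for the unit vectors of $\ell^1(E)$ and $v$ for its origin, and put
\[
L_e=\{cu_e:0\le c\le r_e\},\qquad L_e^\circ=L_e\setminus\{v\},\qquad Y=\bigcup_{e\in E}L_e .
\]
Then $Y$ is a dendrite and each $L_e^\circ$ is open in $Y$. We call the $L_e$ \emph{legs}, and we say that a set \emph{enters} the leg $e$ if it meets $L_e^\circ$.

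\begin{defn}
Let $T=[0,l]$. Let $I_e\subseteq T$, for $e$ in some subset of $E$, be closed intervals with disjoint interiors, such that $|I_e|=2r_e$ and $\sum|I_e|=l$. The associated \emph{tour} $g:T\to Y$ is given by $g(\tau)=\operatorname{dist}(\tau,\partial I_e)\,u_e$ on $I_e$, and $g(\tau)=v$ elsewhere. The $I_e$ are its \emph{excursions}.
\end{defn}

A tour is $1$-Lipschitz. The interiors of its excursions have dense union, so its fibers are totally disconnected.

Fix a tour $g$. For $A\in C(T)$, let $\omega_e(A)$ be the length of $g(A\cap I_e)$, and let $p_e(A)$ be the point of $A$ nearest to the midpoint of $I_e$. Both are continuous in $A$. We have $\omega_e(A)\le r_e$ and $\sum_e\omega_e(A)\ge|A|/2$. Hence
\[
m_g(A)=\frac{\sum_e\omega_e(A)\,p_e(A)}{\sum_e\omega_e(A)},\qquad m_g(\{x\})=x,
\]
defines a selection for $T$. Continuity at singletons follows from $m_g(A)\in A$.

\begin{defn}
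A \emph{ceiling} for $g$ is a continuous function $\Phi:T\to\mathbb R$ that is constant on each excursion and satisfies $\Phi(0)=0$ and $\Phi(x)\ge x$. Given a ceiling, put
\[
t_g(A)=\min\{\Phi(\min A),\,m_g(A)\}.
\]
Let $\mathcal F_g$ be the compact family $\{g(A):A\in C(T)\}$.
\end{defn}

Clearly $t_g$ is a selection for $T$, and $t_g(A)=0$ whenever $0\in A$. The first lemma pushes this selection down to $Y$.

\begin{lem}[Descent Lemma]\label{lem:descent}
There is a continuous $s_g:\mathcal F_g\to Y$ with $s_g(g(A))=g(t_g(A))$ for all $A\in C(T)$. If $B$ is a subcontinuum of a leg visited by $g$, then $B\in\mathcal F_g$ and $s_g(B)$ is the point of $B$ farthest from $v$.
\end{lem}

\begin{proof}
The map $A\mapsto g(A)$ is a quotient map onto $\mathcal F_g$. So it suffices to show that $B=g(A)$ determines $g(t_g(A))$. This is trivial for $B=\{v\}$.

Suppose $B$ enters exactly one leg $e$. Then $A\subseteq I_e$ and $\Phi(\min A)=\Phi(\max I_e)\ge\max I_e$. Thus $t_g(A)=m_g(A)=p_e(A)$, whose image is the farthest point of $B$.

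Suppose $B$ enters at least two legs, and order these as $g$ visits them. The weight $\omega_e(A)$ is the length of $B\cap L_e$. If $B$ contains the tip of $L_e$, then $p_e(A)$ is the midpoint of $I_e$. If $B$ enters $e$ but omits its tip, then $e$ is the first or the last leg entered. In that case $p_e(A)$ is the preimage of the farthest point of $B\cap L_e$ in the second or the first half of $I_e$, respectively. So $B$ determines $m_g(A)$.

Finally, if there is a first leg $e$ entered, then $\min A\in I_e$. Otherwise $\min A$ is the infimum of the union of the excursions of the legs entered. In both cases $B$ determines $\Phi(\min A)$.
\end{proof}

The second lemma goes in the opposite direction.

\begin{lem}[Lifting Lemma]\label{lem:lift}
Let $S$ be a selection for a continuum $Z$, and let $T$ be a compact interval. Suppose that embeddings $h_n:T\to Z$ converge uniformly to a map $g$ with totally disconnected fibers. Then there is a selection $t$ for $T$ with $g(t(A))=S(g(A))$ for all $A$. It is constant on every connected family of intervals having the same image under $g$.
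\end{lem}

\begin{proof}
Each $t_n(A)=h_n^{-1}(S(h_n(A)))$ is a selection for $T$. The maps $g\circ t_n$ converge uniformly to $A\mapsto S(g(A))$, so they are uniformly equicontinuous.

Given $\epsilon>0$, compactness provides $\eta>0$ such that every interval of length at least $\epsilon$ has $g$-image of diameter at least $\eta$. Choose $\delta>0$ so that every $g\circ t_n$ sends sets of diameter less than $\delta$ to sets of diameter less than $\eta$. If $d_H(A,A')<\delta$, then moving endpoints linearly joins $A$ to $A'$ by a path in $C(T)$ of diameter less than $\delta$. The image of this path under $t_n$ is an interval, which must have length less than $\epsilon$.

So the $t_n$ are equicontinuous, and we take for $t$ the limit of a uniformly convergent subsequence. For the last assertion, $t$ maps such a family onto a connected subset of a fiber of $g$.
\end{proof}

\section{The Fans Associated to Compact Sets}\label{sec:fans}

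Let $P\subseteq[0,1]$ be the middle-thirds Cantor set. A \emph{gap} is the closure of a component of $[0,1]\setminus P$. A \emph{basic interval} is one of the $2^n$ closed intervals left at some stage $n$ of the construction of $P$. For each gap take one \emph{main leg} of half its length. Let $f:[0,1]\to Y$ be the tour whose excursions are the gaps, and put $Y_0=f([0,1])$. From now on, for a main leg $e$, the symbol $I_e$ denotes its gap.

Put $\rho=3^{-6}$. Consider the triples $(a,b,z)$ in which $[a,b]\subseteq(0,\rho]$ is a gap or a basic interval, and $z>b$ is the right endpoint of a gap. Enumerate them as $(a_i,b_i,z_i)$, $i\ge1$, with each triple occurring infinitely often. Put $\eta_i=2^{-i}/100$, and take three \emph{auxiliary legs} $\alpha_i,\beta_i,\gamma_i$, each of length $\eta_i/6$. The main and auxiliary legs together make up $Y$. For each $i$, define two tours:
\begin{itemize}
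\item $g_i:[0,1+\eta_i]\to Y$ is obtained from $f$ by inserting excursions along $\alpha_i$, $\beta_i$, $\gamma_i$ at the times $a_i$, $b_i$, $z_i$, respectively;
\item $g_i':[0,1+2\eta_i/3]\to Y$ is $f$ followed by an excursion along $\beta_i$ and then one along $\gamma_i$.
\end{itemize}
Write $B_x=f([x,1])$. For $x\in[a_i,b_i]$ put
\[
A_x=[x+\eta_i/3,\,1+\eta_i],\qquad A_x'=[x,\,1+2\eta_i/3],\qquad B^i_x=B_x\cup L_{\beta_i}\cup L_{\gamma_i}.
\]
The two tours are linked by the identity
\begin{equation}\label{eq:common}
g_i(A_x)=g_i'(A_x')=B_x^i\qquad(a_i\le x\le b_i).
\end{equation}

List the tours $f,g_i,g_i'$ as $f_n:T_n\to Y$, $n\ge1$, with each occurring infinitely often. In $\ell^1(E)\oplus\ell^1(\mathbb N)$ define
\[
h_n(\tau)=(f_n(\tau),\,2^{-n}\tau u_n),\qquad M_n=h_n(T_n),\qquad X=Y\cup\bigcup_nM_n .
\]
The legs and the $M_n$ are arcs that start at $v$ and are otherwise disjoint. Since $M_n$ lies within $2^{1-n}$ of $Y$, the set $X$ is a continuum.

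\begin{lem}\label{lem:fan}
A subcontinuum of $X$ that omits $v$ lies in one leg or in one $M_n$. If a subcontinuum $A$ contains $v$, then $A\cap Y$ and every $A\cap M_n$ are connected. Consequently $X$ is a fan with top $v$.
\end{lem}

\begin{proof}
Each $M_n\setminus\{v\}$ is open in $X$ and has closure $M_n$. Together with the corresponding fact for the legs in $Y$, this gives the first assertion.

Let $v\in A$. Sending $X\setminus M_n$ to $v$ is a retraction onto $M_n$ that maps $A$ onto $A\cap M_n$, so this set is connected. Suppose $A\cap Y$ is the union of disjoint nonempty compact sets $D\ni v$ and $D'$, and put $\epsilon=\operatorname{dist}(D,D')/3$. By compactness, for all large $n$ the set $A\cap M_n$ lies within $\epsilon$ of $A\cap Y$. Being connected and containing $v$, it lies within $\epsilon$ of $D$. The remaining finitely many $M_n$ miss $D'$. So $D'$ is clopen in $A$, a contradiction.

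Thus every subcontinuum containing $v$ is a union of initial segments of the legs and the $M_n$. It follows that any two subcontinua have connected intersection.
\end{proof}

For compact $K\subseteq P$, define the compact set
\[
K^*=\{0\}\cup\bigcup_{n\ge1}3^{-n}(2+K)\subseteq P .
\]
Call $i$ \emph{active} for $K$ if $[a_i,b_i]$ is a gap or is disjoint from $K^*$. In that case we also call $[a_i,b_i]$, $g_i$ and $g_i'$ active. The tour $f$ is always active. The active intervals cover $[0,\rho]\setminus K^*$.

Let $Z_0$ be the union of $Y_0$ and the $M_n$ with $f_n=f$. For $i\ge1$, let $Z_i$ be the union of $Y_0$, the legs $\alpha_i,\beta_i,\gamma_i$, and the $M_n$ with $f_n\in\{g_i,g_i'\}$. Define
\[
X_K=Z_0\cup\bigcup\{Z_i: i\text{ is active for }K\}.
\]

\begin{prop}\label{prop:cont}
Each $X_K$ is a subfan of $X$, and $K\mapsto X_K$ is continuous.
\end{prop}

\begin{proof}
Each $Z_i$ is a continuum containing $Y_0$, and $Z_i\to Y_0$. So $X_K$ is a continuum, and it depends continuously on the set of active indices. A basic interval in $(0,\rho]$ misses $K^*$ exactly when $K$ misses a certain clopen subset of $P$. Hence the activity of each index is a clopen condition on $K$.
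\end{proof}

\section{Countable Sets Obstruct Selections}\label{sec:countable}

We first record the constraint that (\ref{eq:common}) places on a selection.

\begin{lem}\label{lem:block}
Let $S$ be a selection for $X_K$, let $i$ be active, and let $x,x'\in[a_i,b_i]$. Suppose $S(B^i_x)\in L_e^\circ$ and $S(B^i_{x'})\in L_{e'}^\circ$, where $e,e'$ are main legs. Then $I_e\subseteq[b_i,1]$, and $I_e$ and $I_{e'}$ lie on the same side of $z_i$.
\end{lem}

\begin{proof}
Drop the index $i$ from $a,b,z,\eta,g,g'$. The Lifting Lemma gives lifts $t,t'$ of $S$ along $g,g'$. For $y\in[a,b]$ put $\tau(y)=t(A_y)$ and $\tau'(y)=t'(A_y')$. These functions are continuous, and
\[
g(\tau(y))=g'(\tau'(y))=S(B^i_y).
\]
For $w\in\{b,z\}$, let $\bar w$ be the time at which $g$ begins the excursion inserted at $w$. Consider the closed set
\[
U_w=\{y\in[a,b]:\tau(y)\le\bar w\text{ and }\tau'(y)\le w\}.
\]
If $S(B^i_y)\in L_e^\circ$ for a main leg $e$, then $y\in U_w$ if and only if $I_e\subseteq[0,w]$.

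We claim that $U_w$ is open in $[a,b]$. Each of its points has a connected neighborhood $V$ on which $\tau<\bar w+\eta/3$ and $\tau'<1$. By the second inequality, $S(B^i_y)$ enters no auxiliary leg for $y\in V$. So $\tau\le\bar w$ on $V$. Therefore $S(B^i_y)$ enters no main leg whose gap lies to the right of $w$. The interiors of these gaps are dense in $[w,1]$, so the interval $\tau'(V)$ cannot extend beyond $w$. Thus $V\subseteq U_w$.

Hence $U_w$ is empty or all of $[a,b]$. Taking $w=z$ gives the second assertion. For the first, note that $A_b=[\bar b,1+\eta]$. The intervals $[c,1+\eta]$ with $\bar b\le c\le\bar b+\eta/6$ all have the same image under $g$. So $t$ is constant on them, and $\tau(b)\ge\bar b+\eta/6$. Thus $b\notin U_b$, and $U_b$ is empty.
\end{proof}

\begin{thm}\label{thm:countable}
If $K$ is countable, then $X_K$ is not selectible.
\end{thm}

\begin{proof}
Suppose $S$ is a selection for $X_K$. If $n\ne n'$ and $f_n=f_{n'}=f$, then $h_n$ and $h_{n'}$ together parametrize the arc $M_n\cup M_{n'}$ by $[-1,1]$. As $n,n'\to\infty$, these embeddings converge to $\tau\mapsto f(|\tau|)$. Let $t$ be a lift of $S$ along this map.

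The intervals containing $[0,1]$ or $[-1,0]$ form a connected family, and all have image $Y_0$. So $t$ is constant on them, with value $0$. Thus $\psi(x)=t([x,1])$ is a continuous function on $[0,1]$ with
\[
\psi(0)=0,\qquad \psi(x)\ge x,\qquad f(\psi(x))=S(B_x).
\]

Let $G=[a,b]$ be an active interval. We claim that $\psi(G)$ meets the interior of at most one gap. Otherwise there are $x,x'\in G$ with $S(B_x)\in L_e^\circ$ and $S(B_{x'})\in L_{e'}^\circ$, where $I_e$ lies to the left of $I_{e'}$. Put $z=\max I_e$ if this exceeds $b$, and $z=2/3$ otherwise. Let $i\to\infty$ through the indices of the triple $(a,b,z)$. Then $B^i_x\to B_x$ and $B^i_{x'}\to B_{x'}$ in $C(Y)$. So for large such $i$ we have $S(B^i_x)\in L_e^\circ$ and $S(B^i_{x'})\in L_{e'}^\circ$. This contradicts Lemma~\ref{lem:block}: its first assertion if $\max I_e\le b$, and its second otherwise.

Since $\psi(G)$ is an interval, it is therefore a point or a subset of one gap, and it contains at most two points of $P$. Now $[0,\rho]$ is covered by the countable set $K^*$ and countably many active intervals. So $\psi([0,\rho])\cap P$ is countable. But $\psi([0,\rho])\supseteq[0,\rho]$, a contradiction.
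\end{proof}

\section{Uncountable Sets Yield Selections}\label{sec:uncountable}

Fix an uncountable compact $K\subseteq P$. It carries a nonatomic Borel probability measure. Place a copy of this measure, rescaled to mass $8\cdot3^{-n}$, on $3^{-n}(2+K)$ for each $n\ge1$. Let $\nu$ be the sum of these copies, and put $\varphi(x)=\nu([0,x])$.

The function $\varphi$ is continuous and nondecreasing. It is constant on every gap and on every active interval. For $x\in[3^{-n},3^{1-n}]$ we have $4\cdot3^{-n}\le\varphi(x)\le12\cdot3^{-n}$. Hence
\begin{equation}\label{eq:phi}
\varphi(0)=0,\qquad\varphi(1)=4,\qquad x<\varphi(x)\le12x\quad(0<x\le1).
\end{equation}

We now give each active tour a ceiling. For $g\in\{g_i,g_i'\}$, let $\kappa$ be the nondecreasing map from the domain of $g$ onto $[0,1]$ that collapses the auxiliary excursions. Drop the index $i$ from $a,b,z,\eta$. Choose $\delta>0$ so that
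\begin{equation}\label{eq:delta}
\varphi(w)\ge w+\delta\quad\text{and}\quad\varphi(a)\notin(w,w+\delta)\qquad\text{for }w\in\{a,b,z\},
\end{equation}
and put
\[
\lambda(y)=y+\frac{\eta}{3}\sum_{w\in\{a,b,z\}}\min\Bigl\{1,\max\Bigl\{0,\frac{y-w}{\delta}\Bigr\}\Bigr\}.
\]
If $y\in[0,1]$ lies in none of the three intervals $(w,w+\delta)$, then $g_i(\lambda(y))=f(y)$. Define
\[
\Phi_f=\varphi,\qquad\Phi_{g_i'}=\varphi\circ\kappa,\qquad\Phi_{g_i}=\lambda\circ\varphi\circ\kappa .
\]
These functions are continuous, vanish at $0$, and are constant on excursions. The first two are ceilings by (\ref{eq:phi}). For the third, suppose that exactly $j$ of the points $a,b,z$ are at most $\kappa(x)$. Then (\ref{eq:delta}) gives
\[
\Phi_{g_i}(x)\ge\varphi(\kappa(x))+j\eta/3\ge\kappa(x)+j\eta/3\ge x .
\]

The Descent Lemma now provides a map $s_g$ for each active tour $g$. Let $\mathcal F$ be the union of their domains.

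\begin{prop}\label{prop:agree}
The maps $s_g$ agree where their domains overlap, and so define a single map $s:\mathcal F\to Y$.
\end{prop}

\begin{proof}
First let $B=g(A)$ enter no auxiliary leg. We show that $B\in\mathcal F_f$ and $s_g(B)=s_f(B)$. This is immediate if $B=\{v\}$ or $g=g_i'$, so let $g=g_i$.

Then $A=\kappa(A)+j\eta/3$, where $j$ is the number of auxiliary excursions to the left of $A$. Also $m_g(A)=m_f(\kappa(A))+j\eta/3$. Write $\kappa(A)=[x,y]$. By (\ref{eq:delta}),
\[
\Phi_g(\min A)\ge\varphi(x)+j\eta/3,
\]
with equality if $\varphi(x)\le y$. If instead $\varphi(x)>y$, then neither ceiling affects the minimum defining $t_g(A)$ or $t_f(\kappa(A))$. In both cases $t_g(A)=t_f(\kappa(A))+j\eta/3$, which gives $s_g(B)=s_f(B)$.

It remains to treat $B=g_i(A)=g_i'(A')$ when $B$ enters an auxiliary leg. If $B$ lies in one leg, the Descent Lemma gives the agreement. Otherwise $B$ enters a main leg, because $g_i$ visits main legs between any two auxiliary ones. So $A'$ contains a neighborhood of $1$. Hence $B$ enters $\beta_i$, and it enters main legs with gaps arbitrarily near $1$. It follows that $A$ meets the interior of the excursion along $\beta_i$ and contains $1+\eta$. Thus $B\supseteq L_{\gamma_i}$, and then $B\supseteq L_{\beta_i}$ by the order in which $g_i'$ visits these legs. Finally, $B$ does not enter $\alpha_i$, since $g_i'$ does not. Therefore $B=B^i_x$ for some $x\in[a,b]$.

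We may compute both values using $A_x$ and $A_x'$. Each of these contains the excursion belonging to the gap $[1/3,2/3]$, which has weight $1/6$ and midpoint at least $1/2$. The total weight is at most $1$. So $m_{g_i}(A_x)$ and $m_{g_i'}(A_x')$ are at least $1/12$. On the other hand, $\varphi(x)=\varphi(a)$ because $i$ is active, and
\[
\varphi(a)\le\lambda(\varphi(a))\le12\rho+\eta<1/12 .
\]
Hence $s_{g_i}(B)=g_i(\lambda(\varphi(a)))$ and $s_{g_i'}(B)=f(\varphi(a))$. These are equal by (\ref{eq:delta}).
\end{proof}

\begin{prop}\label{prop:closed}
The family $\mathcal F$ is closed and $s$ is continuous.
\end{prop}

\begin{proof}
Let $g\in\{g_i,g_i'\}$ be active, let $\eta=\eta_i$, and let $A$ be a subinterval of the domain of $g$. Each of
\[
|\kappa(\tau)-\tau|,\qquad\|g(\tau)-f(\kappa(\tau))\|,\qquad|\Phi_g(\tau)-\varphi(\kappa(\tau))|
\]
is at most $\eta$. We claim that $|m_g(A)-m_f(\kappa(A))|\le3\sqrt\eta$.

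This is clear if $|A|\le\sqrt\eta$. Otherwise the auxiliary legs carry weight at most $\eta/2$, out of a total of at least $\sqrt\eta/2$. Discarding them moves the average by at most $2\sqrt\eta$. The main legs have the same weights for $A$ and $\kappa(A)$, and the points $p_e$ of positive weight differ by at most $\eta$. This proves the claim.

It follows that
\[
d_H\bigl(g(A),f(\kappa(A))\bigr)\le\eta_i,\qquad\bigl\|s(g(A))-s(f(\kappa(A)))\bigr\|\le5\sqrt{\eta_i}.
\]
So the graph of $s$ is the union of the compact graph of $s_f$ and a sequence of compact sets lying in smaller and smaller neighborhoods of it. It is therefore compact.
\end{proof}

\begin{thm}\label{thm:uncountable}
If $K$ is uncountable, then $X_K$ is selectible.
\end{thm}

\begin{proof}
We first extend $s$ to a selection for $Y_K=X_K\cap Y$. For a leg $e$ of $Y_K$, put $q_e=\min I_e$ if $e$ is a main leg, and $q_e=a_i$ if $e$ is auxiliary with index $i$. Then $q_e>0$, and every active tour covers $f([0,q_e])$ before it enters $e$. Consider the closed family
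\[
\mathcal J_e=\{B\in C(Y_K):B\supseteq f([0,q_e])\}.
\]
If $B=g(A)$ lies in $\mathcal F\cap\mathcal J_e$, then $A$ meets excursions arbitrarily near $0$. So $0\in A$ and $s(B)=v$. By Tietze's theorem there is thus a continuous $c_e:C(Y_K)\to[0,\infty)$ that vanishes on $\mathcal J_e$ and equals the coordinate $s(B)_e$ on $\mathcal F$.

Since dendrites are absolute retracts, $s$ extends to a continuous $R:C(Y_K)\to Y_K$. Define $\tilde s(B)$ coordinatewise by
\[
\tilde s(B)_e=\min\bigl\{R(B)_e,\;c_e(B),\;\max_{y\in B}y_e\bigr\}.
\]
At most one coordinate is nonzero. Each coordinate is continuous and bounded by $r_e$, so $\tilde s$ is continuous. It equals $s$ on $\mathcal F$. If $B\notin\mathcal F$, then $B$ lies in no single leg, so $v\in B$ and hence $\tilde s(B)\in B$. Thus $\tilde s$ is a selection for $Y_K$, and
\begin{equation}\label{eq:avoid}
B\in\mathcal J_e\ \Longrightarrow\ \tilde s(B)\notin L_e^\circ .
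\end{equation}

Let $\pi:X_K\to Y_K$ be the projection to $\ell^1(E)$. For $A\in C(X_K)$ define
\[
S(A)=\begin{cases}\tilde s(\pi(A))&\text{if }v\in A\text{ or }A\subseteq Y,\\ h_n(t_{f_n}(J))&\text{if }A=h_n(J).\end{cases}
\]
The cases are exhaustive by Lemma~\ref{lem:fan}. Where they overlap, $0\in J$ and both give $v$.

That $S(A)\in A$ needs proof only when $v\in A$ and $S(A)\in L_e^\circ$ for some $e$. In this situation $\pi(A)\notin\mathcal J_e$ by (\ref{eq:avoid}). Each $\pi(A\cap M_n)$ is the image of an initial segment of a tour, so none of these sets enters $e$. Since $S(A)\in\pi(A)$, it follows that $S(A)\in A\cap Y$.

For continuity, note that $\pi(S(A))=\tilde s(\pi(A))$ in all cases. The $n$-th coordinate of $S$ in $\ell^1(\mathbb N)$ is continuous on the closed family of subcontinua of $M_n$. It vanishes on the closed family of those $A$ that contain $v$ or miss $M_n\setminus\{v\}$. These two families cover $C(X_K)$, so this coordinate is continuous. It is bounded by $2^{1-n}$, and so $S$ is continuous.
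\end{proof}

This establishes (\ref{eq:main}), and we can deduce the results on complexity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=[0,1]^n$. By Tietze's theorem, $Z\in C(Q)$ is selectible if and only if some continuous $S:C(Q)\to Q$ satisfies $S(A)\in A$ for all subcontinua $A\subseteq Z$. The continuous maps $C(Q)\to Q$ form a Polish space. The pairs $(Z,S)$ that fail the condition form the projection of an $F_\sigma$ set along the compact space $C(Q)$, and hence an $F_\sigma$ set. So selectibility is analytic.

The fan $X$ is one-dimensional, being a countable union of arcs, and so it embeds in $[0,1]^3$. By Hurewicz's theorem (\cite{Ke}, Theorem~27.5), the uncountable compact subsets of $P$ form a complete analytic set. By Proposition~\ref{prop:cont} and Theorems~\ref{thm:countable} and~\ref{thm:uncountable}, the map $K\mapsto X_K$ reduces this set continuously to selectibility, and its values are subfans of $X$. All the assertions follow.
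\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Homeomorphism of compact metric spaces is an analytic relation. So the set of $K$ for which $X_K$ contains a copy of a member of $\mathcal N$ is analytic. By Theorem~\ref{thm:uncountable}, all such $K$ are countable. The Cantor--Bendixson rank is a coanalytic rank on the countable compact sets, and so it is bounded below $\omega_1$ on any analytic family of them (\cite{Ke}, \S34.D and Theorem~35.23).
\end{proof}

\section{Fans Locally Connected at the Top}\label{sec:lc}

We begin with the known direction of Theorem~\ref{thm:lc} (cf.\ \cite{Ma78}). Let $S$ be a selection, and let the arcs $[x_n,y_n]$ witness that $[p,q]$ is folded at $p$. Choose $p_n\in[x_n,y_n]$ with $p_n\to p$. The subarcs of $[x_n,y_n]$ that contain $[x_n,p_n]$ or $[p_n,y_n]$ form a connected family. Its image under $S$ meets both halves, so it contains $p_n$. These subarcs converge uniformly to $[p,q]$, and hence $S([p,q])=p$. A selectible dendroid is therefore not of type~N.

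For the rest of the section, $Z$ is a fan with metric $d$ and top $v$ that is locally connected at $v$ and is not of type~N. A subcontinuum omitting $v$ has no ramification point, so it is an arc or a point. Local connectedness gives $\operatorname{diam}[x_n,y_n]\to0$ whenever $x_n,y_n\to v$.

The first two lemmas show that arcs converging to an arc do not backtrack in the limit.

\begin{lem}\label{lem:trim}
Suppose $[x_n,y_n]$ converges to an arc $B$ with endpoint $p$, and $x_n\to x$, $y_n\to y$. If $q\ne p$ lies in $[p,x]\cap[p,y]$, then $[p,q]$ is folded at $p$.
\end{lem}

\begin{proof}
Choose a continuous $\chi:Z\to[0,1]$ that is injective on $B$, with $\chi(p)=0$. Choose $p_n\in[x_n,y_n]$ with $p_n\to p$. Put $c_n=\min\{\chi(q),\chi(x_n),\chi(y_n)\}$, so that $c_n\to\chi(q)$. For large $n$, travel from $p_n$ in each direction until $\chi$ first equals $c_n$. The resulting subarcs converge to $[p,q]$, and both of their endpoints converge to $q$.
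\end{proof}

\begin{lem}\label{lem:order}
Suppose $[x_n,y_n]\to[x,y]$, where $x_n\to x$, $y_n\to y$ and $x\ne y$. Order these arcs from $x_n$ to $y_n$ and from $x$ to $y$. If $c_n\le d_n$ in $[x_n,y_n]$, with $c_n\to c$ and $d_n\to d$, then $c\le d$ and $[c_n,d_n]\to[c,d]$.
\end{lem}

\begin{proof}
Identify $[x,y]$ with a real interval. The pairs $(c,d)$ that arise in this way along subsequences form a compact set. Suppose that some pair has $c>d$, and take one that maximizes $c-d$. Along the corresponding subsequence, maximality gives $[x_n,d_n]\to[x,c]$ and $[c_n,y_n]\to[d,y]$. By Lemma~\ref{lem:trim}, the arc $[d,c]$ is folded at $c$ and at $d$, a contradiction.

So order is preserved in the limit. Every subsequential limit of $[c_n,d_n]$ is therefore a subcontinuum of $[c,d]$ that contains $c$ and $d$.
\end{proof}

Next we prescribe the selection on a closed family. Let $\mathcal B\subseteq C(Z)$ consist of the singletons, the continua containing $v$, and the arcs omitting $v$ that are folded at an endpoint. For $A\in\mathcal B$, let $S(A)$ be, respectively, the point of $A$, the top $v$, or the unique endpoint at which $A$ is folded.

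\begin{lem}\label{lem:B}
(i) If $A_n\to A\in\mathcal B$, and $z_n,z_n'\in A_n$ both converge to $S(A)$, then $\operatorname{diam}[z_n,z_n']\to0$. (ii) The family $\mathcal B$ is closed, and $S$ is continuous on it.
\end{lem}

\begin{proof}
For (i), only the case of an arc $A$ folded at $p=S(A)$ needs proof. If the conclusion fails, then a subsequence of $[z_n,z_n']$ converges to a nondegenerate arc $[p,c]\subseteq A$. This arc is folded at $c$ by definition, and at $p$ by Lemma~\ref{lem:trim}, a contradiction.

For (ii), it suffices to consider $A_n\to A$, where $A_n$ is an arc folded at $p_n=S(A_n)$. Take an arc witnessing this folding closely enough, and cut it at a point $e_n$ near $p_n$. This gives arcs $H_n,H_n'$ that meet only at their common endpoint $e_n$, with $H_n\to A$, $H_n'\to A$ and $d(e_n,p_n)\to0$.

Suppose $A\notin\mathcal B$, so that $A=[x,y]$ is a nondegenerate arc omitting $v$. Choose $x_n,y_n\in H_n$ converging to $x,y$. Passing to a subsequence and exchanging $x$ with $y$ if necessary, assume $x_n\in[y_n,e_n]$. Choose $y_n'\in H_n'$ converging to $y$. Then the arcs $[y_n,y_n']$ witness that $A$ is folded at $x$, a contradiction.

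So $A\in\mathcal B$. Choose $z_n\in H_n$ and $z_n'\in H_n'$ converging to $S(A)$. Since $e_n\in[z_n,z_n']$, part (i) gives $p_n\to S(A)$.
\end{proof}

The open family $\mathcal U=C(Z)\setminus\mathcal B$ consists of nondegenerate arcs that are folded at neither end. On it we have local choices of points, which are continuous after averaging over a parameter.

\begin{lem}\label{lem:local}
Let $A_0\in\mathcal U$, and let $W\subseteq Z$ be an open set meeting $A_0$. There are an open neighborhood $U\subseteq\mathcal U$ of $A_0$, a nondegenerate compact interval $J$, and, for each $A\in U$, a monotone map $\zeta_A:J\to A\cap W$ avoiding the endpoints of $A$, with the following property.

Suppose $A_n\to A=[x,y]$ in $U$, and $x_n,y_n\in A_n$ converge to $x,y$. Then for all but countably many $\theta\in J$, the point $\zeta_{A_n}(\theta)$ lies in $[x_n,y_n]$ for large $n$ and converges to $\zeta_A(\theta)$.
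\end{lem}

\begin{proof}
Write $A_0=[p,q]$. Choose a continuous $\chi:Z\to[0,1]$ that is injective on $A_0$, with $\chi(p)=0$ and $\chi(q)=1$, and with value $1/2$ at some point of $A_0\cap W$. Choose $J\subseteq(1/4,3/4)$ with $A_0\cap\chi^{-1}(J)\subseteq W$. For $0<\epsilon<1/4$, call a point \emph{low} if $\chi<\epsilon$ there, and \emph{high} if $\chi>1-\epsilon$.

We claim that, for small $\epsilon$ and $U$, we have $\chi<1/4$ between any two low points of any $A\in U$. If not, there are arcs $A_n\to A_0$, points $x_n,x_n'\in A_n$ converging to $p$, and points $c_n\in[x_n,x_n']$ with $\chi(c_n)\ge1/4$. Choose $y_n\in A_n$ converging to $q$. Pass to a subsequence, and exchange $x_n$ with $x_n'$ if necessary, so that either always $y_n\in[x_n,x_n']$ or always $x_n'\in[x_n,y_n]$. In the first case $A_0$ is folded at $q$. The second case contradicts Lemma~\ref{lem:order}. This proves the claim.

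In the same way, we may assume $\chi>3/4$ between any two high points. Shrink $U$ so that each $A\in U$ has low and high points and satisfies $A\cap\chi^{-1}(J)\subseteq W$. Orient $A$ so that its low points precede its high points. Let $\zeta_A(\theta)$ be the first point after a low point at which $\chi=\theta$. By the claim, this does not depend on the low point. It is increasing in $\theta$, and it lies strictly between every low point and every high point.

Now take $A_n,x_n,y_n$ as in the statement, named so that $x<y$. Fix a low point $l$ and a high point $h$ of $A$. Since $[x_n,y_n]\to A$, there are $l_n,h_n\in[x_n,y_n]$ converging to them. For large $n$ these are low and high, so
\[
\zeta_{A_n}(\theta)\in[l_n,h_n]\subseteq[x_n,y_n].
\]
Let $w$ be a subsequential limit of $\zeta_{A_n}(\theta)$. Then $\chi(w)=\theta$. By Lemma~\ref{lem:order}, $w\in[l,h]$ and $\chi\le\theta$ on $[l,w]$. So $\zeta_A(\theta)\le w<\zeta_A(\theta')$ for every $\theta'>\theta$ in $J$. Hence $w=\zeta_A(\theta)$ at every interior continuity point $\theta$ of the monotone map $\zeta_A$.
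\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
It remains to extend $S$ over $\mathcal U$. We use a cover of the kind that appears in Dugundji's extension theorem.

For $A_0\in\mathcal U$, let $B_0\in\mathcal B$ be nearest to $A_0$, and put $r=d_H(A_0,B_0)$. Apply Lemma~\ref{lem:local} with $W$ the open ball of radius $2r$ about $S(B_0)$, and shrink $U$ to lie within $r/2$ of $A_0$. Let $(\pi_j)$ be a locally finite partition of unity on $\mathcal U$, with the support of $\pi_j$ contained in one such set $U_j$. Write $J_j$ and $\zeta^j$ for the corresponding data.

Fix a Whitney map $\mu:C(Z)\to[0,\infty)$, that is, a continuous map that vanishes on singletons and is strictly increasing under inclusion (see \cite{Na}). Given $A\in\mathcal U$, orient it either way. For $z,w\in A$ put $\Delta(z,w)=\mu([z,w])$ if $z\le w$, and $\Delta(z,w)=-\mu([z,w])$ otherwise. Define
\[
H_A(w)=\sum_j\pi_j(A)\int_{J_j}\Delta\bigl(\zeta^j_A(\theta),w\bigr)\,d\theta .
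\]
This function of $w$ is continuous and strictly increasing. It is negative at the first endpoint of $A$ and positive at the last. Let $S(A)$ be its unique zero. Reversing the orientation changes only the sign of $H_A$, so $S(A)$ is well defined. Moreover, $S(A)$ lies between two of the points $\zeta^j_A(\theta)$ with $\pi_j(A)>0$.

To prove continuity at $A=[x,y]\in\mathcal U$, let $A_n\to A$. Choose $x_n,y_n\in A_n$ converging to $x,y$, and orient the arcs so that $x<y$ and $x_n<y_n$. If $w_n\in[x_n,y_n]$ converges to $w$, then $H_{A_n}(w_n)\to H_A(w)$ by Lemmas~\ref{lem:order} and~\ref{lem:local} and dominated convergence. Apply this to points $w<S(A)<w'$. For large $n$ we get $S(A_n)\in[w_n,w_n']$, and these arcs converge to $[w,w']$. Since $w,w'$ may be arbitrarily near $S(A)$, it follows that $S(A_n)\to S(A)$.

Finally, let $A_n\in\mathcal U$ converge to $B\in\mathcal B$, and put $\epsilon_n=d_H(A_n,B)$. Suppose $\pi_j(A_n)>0$, and let $A_0,B_0,r$ be the data defining $U_j$. Then $r\le\epsilon_n+r/2$, so $r\le2\epsilon_n$ and $d_H(B_0,B)\le4\epsilon_n$. Every $\zeta^j_{A_n}(\theta)$ is within $4\epsilon_n$ of $S(B_0)$. By Lemma~\ref{lem:B}(ii), all these points converge to $S(B)$, uniformly in $j$ and $\theta$. Since $S(A_n)$ lies between two of them, Lemma~\ref{lem:B}(i) gives $S(A_n)\to S(B)$. Together with Lemma~\ref{lem:B}(ii), this shows that $S$ is continuous on $C(Z)$.
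\end{proof}

\section{Further Questions}\label{sec:questions}

The construction of $X_K$ uses tours that visit the same legs in different orders, and it gives no embedding in the plane.

\begin{Q}
Do the selectible subcontinua of the plane form a complete analytic set?
\end{Q}

For fans, contractibility is now known to imply selectibility. For dendroids it does not \cite{Ma85}.

\begin{Q}
Is there a Borel condition that agrees with selectibility on all contractible dendroids? Is there one that agrees with contractibility on all dendroids?
\end{Q}

\end{document}
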